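\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\title{\large\bf GENERATOR CROSSING NUMBERS\\ BY COUNTING THE LOOPS OF ONE STATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.}
We give a short proof of Stoimenow's estimates for the number of
$\sim$-equivalence classes of a link diagram and for the crossing number of
a generator. The special diagram algorithm, on which the original proof
rests, is replaced by counting the loops of a single state in two ways.

As applications, we show that the estimates are attained for every genus and
number of components, and recover the structure of the extremal diagrams.
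\end{quote}

\tableofcontents

\section{Introduction}

Seifert's algorithm \cite{Se} turns an oriented link diagram $D$ into a
spanning surface, whose genus $g(D)$ and Euler characteristic $\chi(D)$ can be
read off from $D$. By the work of Crowell \cite{Cr} and Murasugi \cite{Mu},
this surface has least possible genus when $D$ is alternating. One is thus
led to ask which diagrams have a given genus. Brittenham \cite{Br} and
Stoimenow \cite{St1} found independently that, for knots, all of them come by
twisting from finitely many diagrams, now called \emph{generators}. The size
of generators was then studied by Stoimenow, Tchernov and Vdovina
\cite{STV,SV} using Wicks forms, a method tied to the case of one component.

The general answer is theorem 3.1 of \cite{St2} (theorem \ref{main} below).
It applies to all links, and says for knots of genus $g\ge2$ that a generator
has at most $6g-3$ $\sim$-equivalence classes and at most $10g-7$ crossings.
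This is the main general result of \cite{St2}, and the one we reprove here.
The computer compilation of the genus 4 generators which follows it there,
and the applications drawn from that list, are not treated.

The proof in \cite{St2} first makes the diagram special by Hirasawa's
algorithm \cite{Hi}. This requires following the $\sim$-equivalence classes
through each move, flyping between the moves, and using a modified move for
Seifert circles of index 2. Then the Seifert graph is made trivalent, and a
last crossing is gained by an argument with dual spanning trees.

We need none of these steps. The number of classes falls short of $-3\chi(D)$
by at least the total amount by which the valences of the Seifert circles
exceed three. We show, by looking at one state of $D$, that this same amount
pays for all the genus that nested Seifert circles can create (lemma
\ref{state}). The only tool is Euler's formula for planar surfaces.

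Several ingredients have earlier sources. The valence count \eqref{val} is
Brittenham's \cite[\S3]{Br}. It is used also by Taniyama \cite{Ta}, together
with the fact that a separating circle has valence at least four. For special
trivalent diagrams, the comparison with the boundary of a planar surface
occurs in \cite[\S3.3]{St2}. Lemma \ref{pair} is the familiar reason why
mutation preserves the number of components, and the loop count is in the
spirit of the dual state lemma \cite{Ka,Tu}. What we add is a state which
handles separating circles directly, and the remark that the first smoothing
against the orientation costs nothing, which replaces the spanning trees.

\section{Preliminaries}

\subsection{Diagrams and states}

A diagram $D$ is an oriented link diagram in $S^2$ with at least one crossing.
It is taken to be connected and, as throughout \cite{St2}, \emph{reduced},
that is, without nugatory crossings. Which strand passes over will never
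matter. We write $c(D)$, $s(D)$ and $n(D)$ for the numbers of crossings,
Seifert circles and components, and often drop the argument $D$. Thus
\[
\chi=s-c\,,\qquad 2g=2-\chi-n\,.
\]

A crossing can be smoothed \emph{along} or \emph{against} the orientation of
$D$. A choice at every crossing is a \emph{state}, and the resulting curves
are its \emph{loops}. Smoothing everywhere along the orientation gives the
Seifert circles. We record each crossing by its \emph{trace}, a short arc
joining two distinct Seifert circles. The smoothing against the orientation
is obtained by surgery along the trace.

The Seifert circles and traces are the vertices and edges of the
\emph{Seifert graph} $G$. Let $d(S)$ be the valence of a circle $S$ in $G$.
We call $S$ \emph{separating} if there are other Seifert circles on both its
sides. Since $D$ is connected, this means that traces are attached to $S$ from
both sides. A diagram without separating circles is \emph{special}.

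\subsection{Generators}

Contracting the traces gives back $D$, so the regions of $D$ are the
components of the complement of the Seifert circles and traces. The two
regions bordering a trace are the \emph{non-Seifert circle regions} of its
crossing. They are distinct, since $D$ is reduced.

\begin{defi}
Two crossings are \emph{$\sim$-equivalent} if they have the same two
non-Seifert circle regions. Let $t(D)$ be the number of $\sim$-equivalence
classes. A class of one crossing is \emph{trivial}. We call $D$
\emph{$\bar t'_2$-irreducible}, or a \emph{generator}, if no class has more
than two crossings.
\end{defi}

This is the form of the relation used in \cite[\S3.2]{St2}. It says the same
as that flypes can turn the two crossings into a reverse clasp: a closed curve
through both crossings and both regions encloses the tangle to be flyped, and
flypes preserve which edges of a checkerboard graph are parallel.

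\begin{lemma}\label{side}
No side of a Seifert circle $S$ has exactly one trace attached. If a side has
exactly two, then their crossings are $\sim$-equivalent.
\end{lemma}

\begin{proof}
Walking beside $S$ from one trace to the next, we stay in one region. So a
single trace would be bordered twice by the same region, and two traces are
bordered by the same two regions.
\end{proof}

In particular $d(S)\ge2$ for all $S$, the crossings at a circle of valence 2
are $\sim$-equivalent, and a separating circle has at least two traces on
either side.

\section{Estimates for crossings and $\sim$-equivalence classes}

\subsection{The inequalities}

\begin{theorem}[Stoimenow]\label{main}
Let $D$ be a connected reduced link diagram with $\chi(D)\le0$. Then
\begin{equation}\label{tb}
t(D)\le\begin{cases}-3\chi(D)&\text{if }\chi(D)<0\,,\\
1&\text{if }\chi(D)=0\,.\end{cases}
\end{equation}
If $D$ is a generator, then also
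\begin{equation}\label{cb}
c(D)\le\begin{cases}
4&\text{if }\chi(D)=-1\text{ and }n(D)=1\,,\\
2&\text{if }\chi(D)=0\,,\\
-6\chi(D)&\text{if }\chi(D)<0\text{ and }n(D)=2-\chi(D)\,,\\
-5\chi(D)+n(D)-3&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

Together with the examples of \cite{SV}, or those of proposition \ref{sharp}
below, this gives

\begin{corr}
For $g\ge2$, the largest knot generators of genus $g$ have $10g-7$ crossings.
\end{corr}

\subsection{Counting the loops of a state}\label{SS}

\begin{lemma}\label{pair}
Smoothing two $\sim$-equivalent crossings $p,q$ against the orientation does
not change the number of components. This remains so if other crossings have
been smoothed before.
\end{lemma}

\begin{proof}
Draw a simple closed curve through $p$, $q$ and their two non-Seifert circle
regions, meeting the diagram nowhere else. On one side of it lies a tangle
with ends $1,2$ at $p$ and $3,4$ at $q$. After the smoothings this tangle is
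still joined by four strands to the tangle on the other side, but with its
ends permuted by $(12)(34)$. This permutation preserves each of the three ways
of connecting $1,2,3,4$ in pairs.
\end{proof}

Now choose any trace, and put the point $\infty$ next to its midpoint. Every
Seifert circle then has an inside and an outside. Its outside contains the
chosen trace, and hence another circle. So the separating circles are exactly
those which enclose other circles. Let $i(S)$ be the number of traces attached
to $S$ from inside, and set
\[
h=\sum_{S\text{ separating}}\bigl(i(S)-1\bigr)\,.
\]

\begin{lemma}\label{state}
If $D$ is a generator with $u$ trivial classes, then for every such choice of
$\infty$
\[
2g\le 2h+\max(u-1,0)\,.
\]
\end{lemma}

\begin{proof}
Call a crossing \emph{inner} if its trace lies inside one of the two circles
it joins (it cannot lie inside both), and \emph{outer} otherwise. Let $y$ be
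the number of inner crossings and $m$ the number of separating circles, so
that $h=y-m$. Consider the state which smoothes the inner crossings along the
orientation and the outer ones against it. We estimate its number $\ell$ of
loops from both sides.

\emph{From above.} Start with the $n$ components of $D$. Smoothing a crossing,
or changing a smoothing, adds at most one component. First smooth the $u$
crossings of the trivial classes against the orientation. The first of these
smoothings adds no component, because it either merges two components, or
reverses an arc of one. Next smooth all the other classes against the
orientation, which by lemma \ref{pair} adds no component. Finally change the
smoothing at the $y$ inner crossings. This gives
\begin{equation}\label{up}
\ell\le n+\max(u-1,0)+y\,.
\end{equation}

\emph{From below.} Delete the inner crossings from the Seifert graph $G$. Two
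circles joined by an outer trace are enclosed by the same Seifert circles. So
the circles in a component $K$ of the remaining graph have the same smallest
enclosing circle, or all have none. Each of these $m+1$ possibilities occurs,
and thus there are at least $m+1$ components $K$.

The circles of one $K$ bound disjoint disks in the plane. Joining these disks
by flat bands along the traces of $K$, we obtain a connected planar surface.
If $K$ has $v(K)$ vertices and $e(K)$ edges, this surface has $2-v(K)+e(K)$
boundary curves. Taken over all $K$, these curves are exactly the loops of our
state. Hence
\begin{equation}\label{low}
\ell\ge2(m+1)-s+(c-y)=2-\chi+2m-y\,.
\end{equation}
Comparing \eqref{up} and \eqref{low} gives $2-\chi-n\le2(y-m)+\max(u-1,0)$, as
claimed.
\end{proof}

\subsection{Proof of the estimates}

\begin{proof}[Proof of theorem \ref{main}]
All valences in $G$ are at least 2. If $\chi=0$, then $G$ is a cycle, and all
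crossings are $\sim$-equivalent by lemma \ref{side}. So $t=1$, and $c\le2$ for
a generator.

Let $\chi<0$. The vertices of valence at least 3, say $v$ in number, divide
$G$ into $e$ \emph{chains}, that is, paths (possibly closed) whose interior
vertices have valence 2. Put
\[
x=\sum_{d(S)\ge3}\bigl(d(S)-3\bigr)\qquad\text{and}\qquad\delta=-3\chi-t\,.
\]
From $v-e=\chi$ and $2e=3v+x$ we have $e=-3\chi-x$. The crossings of a chain
are $\sim$-equivalent, so $t\le e$, that is,
\begin{equation}\label{val}
0\le x\le\delta\,,
\end{equation}
and $x=\delta$ only if every class is a single chain. This proves \eqref{tb}.

Now let $D$ be a generator with $u$ trivial classes. Then
\begin{equation}\label{cr}
c=2t-u=-6\chi-(2\delta+u)\,.
\end{equation}
So $c\le-6\chi$, which settles the case $n=2-\chi$, that is, $g=0$. Assume
$g>0$. Since
\[
-5\chi+n-3=-6\chi-(2g+1)\,,
\]
the last estimate in \eqref{cb} is equivalent to $2\delta+u\ge2g+1$. For
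$\chi=-1$ and $n=1$ it reads $c\le3$, and so implies the first one.

A separating circle $S$ has at least two traces attached from outside, so
$i(S)-1\le d(S)-3$. Thus for every choice of $\infty$ as in \S\ref{SS},
\begin{equation}\label{ch}
h\ \le\sum_{S\text{ separating}}\bigl(d(S)-3\bigr)\ \le\ x\ \le\ \delta\,.
\end{equation}

{\bf Case 1.} $D$ is special. Then $h=0$, and as $g>0$, lemma \ref{state}
gives $u\ge2g+1$.

{\bf Case 2.} $h<\delta$ for some choice of $\infty$. Then lemma \ref{state}
gives $2g\le2(\delta-1)+u$, so that even $2\delta+u\ge2g+2$.

{\bf Case 3.} $D$ has a separating circle $S$, and \eqref{ch} consists of
equalities for every choice of $\infty$. Either side of $S$ can be made the
outside, so either side has exactly two traces attached. By lemma \ref{side}
these two are $\sim$-equivalent, and so form a whole class of the generator
$D$. Since $x=\delta$, this class is a chain, that is, the two traces end on a
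common circle of valence 2. As $D$ is connected, it consists only of $S$ and
these two circles, with four crossings. So $\chi=-1$, and $g>0$ forces $n=1$.
Here $c=4$, as the first line of \eqref{cb} allows.
\end{proof}

\subsection{Sharpness and extremal diagrams}

The first two lines of \eqref{cb} are attained by the figure-8-knot and the
Hopf link. Lemma \ref{pair} makes it easy to check examples for the other two.

\begin{prop}\label{sharp}
Let $g\ge0$ and $n\ge1$ with $\chi=2-2g-n<0$. There is a special generator of
genus $g$ with $n$ components and $t=-3\chi$, which has $-6\chi$ crossings if
$g=0$, and $-5\chi+n-3$ crossings if $g>0$.
\end{prop}

\begin{proof}
Take a polygon with vertices $w_1,\dots,w_N$, where $N=2g+n\ge3$. Draw all
diagonals from $w_1$ inside it, and all diagonals from $w_2$ outside. This is
a simple plane graph with $3N-6=-3\chi$ edges. Double each edge, except, when
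$g>0$, those of the cycle $w_1w_2\dots w_{2g+1}$. Call the result $H$, and let
$D$ be an alternating diagram with checkerboard graph $H$. It is reduced,
since $H$ has no loop edges or cut edges.

All valences in $H$ are even, so its faces can be 2-colored. Orient the
boundaries of the corresponding regions of $D$ positively or negatively
according to color. This orients $D$ so that the faces of $H$ give the Seifert
circles, and the vertices of $H$ the non-Seifert circle regions. So $D$ is
special, and Euler's formula gives $\chi(D)=2-N=\chi$. The classes of $D$ are
the single and double edges of $H$, and hence $t$ and $c$ are as stated.

Smoothing a crossing against the orientation deletes its edge from $H$. By
lemma \ref{pair}, we may count components after deleting all double edges. For
$g=0$ there remain $n$ isolated vertices, and for $g>0$ an odd cycle and $n-1$
isolated vertices. Each of these gives one component, so $n(D)=n$.
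\end{proof}

In \cite{St2} the speciality of the extremal diagrams is the main step toward
the estimates (lemma 3.1 there; see also corollary 3.2). Here it comes out as
a consequence of their proof.

\begin{corr}
Let $\chi<0$. A diagram with $t=-3\chi$ is special. For $(n,\chi)\ne(1,-1)$,
a generator with the most crossings for its $n$ and $\chi$ has $t=-3\chi$, and
so is special too.
\end{corr}

\begin{proof}
If $\delta=0$, then by \eqref{val} no circle has valence 4 or more, so none is
separating. A generator as in the second claim makes \eqref{cb} an equality,
by proposition \ref{sharp}. For $g=0$ this gives $\delta=0$ by \eqref{cr}. For
$g>0$ it gives $2\delta+u=2g+1$, which excludes case 2, while case 3 is
excluded by assumption. In case 1 we have $u\ge2g+1$, so again $\delta=0$.
\end{proof}

\begin{thebibliography}{STV}
\bibitem[Br]{Br} M.~Brittenham, \emph{Bounding canonical genus bounds volume},
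preprint (1998), arXiv:math/9809142.

\bibitem[Cr]{Cr} R.~Crowell, \emph{Genus of alternating link types},
Ann.\ of Math.\ (2) {\bf 69} (1959), 258--275.

\bibitem[Hi]{Hi} M.~Hirasawa, \emph{The flat genus of links},
Kobe J.\ Math.\ {\bf 12} (1995), 155--159.

\bibitem[Ka]{Ka} L.~H.~Kauffman, \emph{State models and the Jones polynomial},
Topology {\bf 26} (1987), 395--407.

\bibitem[Mu]{Mu} K.~Murasugi, \emph{On the genus of the alternating knot I, II},
J.\ Math.\ Soc.\ Japan {\bf 10} (1958), 94--105, 235--248.

\bibitem[Se]{Se} H.~Seifert, \emph{\"Uber das Geschlecht von Knoten},
Math.\ Ann.\ {\bf 110} (1934), 571--592.

\bibitem[St1]{St1} A.~Stoimenow, \emph{Knots of genus one or on the number of
alternating knots of given genus}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 129} (2001),
2141--2156.

\bibitem[St2]{St2} A.~Stoimenow, \emph{Diagram genus, generators and
applications}, arXiv:1101.3390 (whose numbering we follow); expanded as a book,
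CRC Press, 2016.

\bibitem[STV]{STV} A.~Stoimenow, V.~Tchernov and A.~Vdovina, \emph{The canonical
genus of a classical and virtual knot}, Geom.\ Dedicata {\bf 95} (2002),
215--225.

\bibitem[SV]{SV} A.~Stoimenow and A.~Vdovina, \emph{Counting alternating knots
by genus}, Math.\ Ann.\ {\bf 333} (2005), 1--27.

\bibitem[Ta]{Ta} K.~Taniyama, \emph{Pairs of knot invariants},
arXiv:2404.09283.

\bibitem[Tu]{Tu} V.~G.~Turaev, \emph{A simple proof of the Murasugi and Kauffman
theorems on alternating links}, Enseign.\ Math.\ (2) {\bf 33} (1987), 203--225.
\end{thebibliography}

\end{document}
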